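\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,geometry,enumerate}

\title[The first invariant factor on average]{The first invariant factor of an abelian variety on average over primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\GSp}{GSp}
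\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety of dimension $g$ over $\Q$, and let $d_p$ be the largest integer $m$ for which $A(\F_p)$ contains $(\Z/m\Z)^{2g}$. Kowalski's splitting problem, posed for $g=1$, asks for the average of $d_p$ over the primes. Assuming the Generalized Riemann Hypothesis, we solve this problem for every principally polarized $A$ of dimension $g\ge2$ with open Galois image: the average is a constant, and the error term saves a power of $x$ (Theorem~\ref{main}). For elliptic curves without complex multiplication we come within a factor $(\log\log x)^2$ of the conjectured average (Theorem~\ref{elliptic}). Both results rest on unconditional bounds for the number of primes at which $A$ acquires a small endomorphism.
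\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$. At each prime $p$ of good reduction we can write
\[
E(\F_p)\simeq \Z/d_p\Z\times\Z/e_p\Z,\qquad d_p\mid e_p .
\]
The first invariant factor $d_p$ is usually very small, but the Hasse bound allows it to be as large as $\sqrt p+1$. One would like to know whether the rare large values affect its average. Finding the asymptotic behavior of $\sum_{p\le x}d_p$ is the \emph{elliptic splitting problem} of Kowalski \cite[Problem 3.1]{Kow}. When $E$ has complex multiplication (CM), Freiberg and Pollack \cite{FP} showed that the sum has order of magnitude $x$. When it does not, the conjecture (see \cite[Section 3.2]{Kow} and \cite{FP}) is that
\begin{equation}\label{conj}
\sum_{p\le x}d_p\sim c_E\li(x),\qquad c_E=\sum_{m\ge1}\frac{\varphi(m)}{[\Q(E[m]):\Q]} .
\end{equation}

The Generalized Riemann Hypothesis for Dedekind zeta functions (GRH) does not by itself give \eqref{conj}. Kowalski showed under GRH that the divisors of $d_p$ up to $x^{1/4}/(\log x)^2$ produce the expected main term, but the Chebotarev density theorem is too weak for the divisors between $x^{1/4}$ and $x^{1/2}$. Estimating those by the Hasse bound gives $\sum_{p\le x}d_p\ll x^{7/6+\varepsilon}$, and we have found no better bound in the literature. Felix and Murty \cite{FM}, again under GRH, found the average of $d_p^{\,\beta}$ for $\beta<1/2$.

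The problem makes sense in every dimension. Let $A/\Q$ be a principally polarized abelian variety of dimension $g$. For a prime $p$ of good reduction, let $d_p$ be the largest $m$ such that $A(\F_p)$ contains a copy of $(\Z/m\Z)^{2g}$, and put
\[
c_A=\sum_{m\ge1}\frac{\varphi(m)}{[\Q(A[m]):\Q]} .
\]
The average number of divisors of $d_p$ was studied under GRH by Akbary and Ghioca \cite{AG} and by Virdol \cite{Vir}. We know of no abelian variety for which the average of $d_p$ itself has been determined.

We call $A$ \emph{generic} if the image of $\Gal(\overline\Q/\Q)$ in $\GSp_{2g}(\widehat\Z)$, acting on the torsion points of $A$, is open. By a theorem of Serre recalled in Section~\ref{background}, this includes all principally polarized abelian surfaces and threefolds with $\End(A_{\overline\Q})=\Z$. Our first theorem solves the splitting problem for generic varieties of dimension at least two.

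\begin{thm}\label{main}
Assume GRH, and let $A/\Q$ be generic of dimension $g\ge2$. Then
\[
\sum_{p\le x}d_p=c_A\li(x)+O\big(x^{1-\delta}\log x\big),\qquad
\delta=\frac1{4g^3+4g^2+8g+14}.
\]
\end{thm}

In dimension one we do not prove \eqref{conj}. We do show that it cannot fail by more than a factor $(\log\log x)^2$, and that its analogue holds for every slightly smaller function of $d_p$.

\begin{thm}\label{elliptic}
Assume GRH, and let $E/\Q$ be an elliptic curve without CM. Then
\[
\sum_{p\le x}d_p\ll \li(x)(\log\log x)^2 .
\]
Moreover, if $f$ is an arithmetic function with $f(n)=o\big(n/(\log\log n)^2\big)$, then
\[
\lim_{x\to\infty}\frac1{\li(x)}\sum_{p\le x}f(d_p)=\sum_{m\ge1}\frac{(f*\mu)(m)}{[\Q(E[m]):\Q]} .
\]
In particular, $d_p^{\,\beta}$ has the expected average for every $\beta<1$.
\end{thm}

Proofs of GRH have recently been announced; see \cite{Liu} and the references there. We do not rely on them, and we keep the hypothesis in our statements. The bounds of Section~\ref{keysection}, which control the large values of $d_p$, are unconditional.

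\section{Division fields and endomorphisms of reductions}\label{background}

From now on $A/\Q$ is principally polarized of dimension $g\ge1$. The letter $p$ is reserved for primes of good reduction, and $A_p$ is the reduction of $A$ at $p$. Implied constants may depend on $A$, and in Section~\ref{ellsection} on $f$. We write
\[
K_m=\Q(A[m]),\qquad n_m=[K_m:\Q],\qquad S(x;m)=\#\{p\le x: m\mid d_p\}.
\]
Since the $p$-rank of $A_p$ is at most $g$, the integer $d_p$ is prime to $p$. It follows that $m\mid d_p$ if and only if $p\nmid m$ and $p$ splits completely in $K_m$.

The supply of generic varieties comes from the open image theorems of \cite{Se72} and \cite{Se86}.

\begin{thm}[Serre]\label{serre}
If $\End(A_{\overline\Q})=\Z$, and $g$ is odd or equal to $2$ or $6$, then $A$ is generic.
\end{thm}

Conversely, a generic $A$ has $\End(A_{\overline\Q})=\Z$. It also satisfies $\Gal(K_\ell/\Q)=\GSp_{2g}(\F_\ell)$ for all large primes $\ell$, and
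\begin{equation}\label{degree}
n_m\gg\#\GSp_{2g}(\Z/m\Z)\gg\varphi(m)m^3 .
\end{equation}
Thus the series in the introduction converge absolutely.

We use GRH only through the following form of the prime ideal theorem; see \cite{LO} and \cite[Th\'eor\`eme 4]{Se81}.

\begin{thm}[Lagarias--Odlyzko, Serre]\label{pit}
Assume GRH. Let $F$ be a number field of discriminant $\Delta_F$, and let $x\ge2$. The number of prime ideals of $F$ of norm at most $x$ is
\[
\li(x)+O\big(\sqrt x\,(\log|\Delta_F|+[F:\Q]\log x)\big),
\]
with an absolute implied constant.
\end{thm}

The field $K_m$ is ramified only at the divisors of $m$ and the bad primes, so $\log|\Delta_{K_m}|\ll n_m\log 2m$ by \cite[Proposition 6]{Se81}. The root discriminant of a subfield is at most that of $K_m$. Hence, if $F\subseteq K_m$ and $m\le x$, and if $a_F(p)$ denotes the number of primes of degree one of $F$ above $p$, then GRH gives
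\begin{equation}\label{subfield}
\sum_{p\le x,\ p\nmid m}a_F(p)=\li(x)+O\big([F:\Q]\sqrt x\log x\big).
\end{equation}
The case $F=K_m$ reads
\begin{equation}\label{cheb}
S(x;m)=\frac{\li(x)}{n_m}+O\big(\sqrt x\log x\big).
\end{equation}

We turn to endomorphisms, for which our reference is \cite{Mum}. Let $\End(A_p)$ be the ring of endomorphisms defined over $\F_p$. It is stable under the Rosati involution $\dagger$ of the principal polarization. The Frobenius endomorphism $\pi_p$ is central and satisfies $\pi_p^\dagger\pi_p=p$. For $\theta\in\End(A_p)$, let $\|\theta\|$ be the operator norm of left multiplication by $\theta$ on $\End(A_p)\otimes\R$, with respect to the positive definite form $\operatorname{Tr}(\psi^\dagger\psi)$. The $2g$ roots of the characteristic polynomial of $\theta^\dagger\theta$ are real and nonnegative, and $\|\theta\|^2$ is the largest of them. This polynomial is monic with integer coefficients, so $\|\theta\|\ge1$ whenever $\theta\ne0$. We write $d\theta$ for the action of $\theta$ on $\Lie(A_p)$.

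\begin{lemma}\label{frob}
Let $p$ be a prime of good reduction.
\begin{enumerate}[(a)]
\item If $\psi\in\End(A_p)$ is nonzero and $d\psi=0$, then $\|\psi\|^2\ge p$.
\item If $m\mid d_p$, then $\pi_p-1=m\alpha$ for some $\alpha\in\End(A_p)\setminus\Z$. We have
\[
m\,d\alpha=-1,\qquad 1\le\|\alpha\|\le 2\sqrt p/m .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $\pi_p$ is a group scheme of height one, so a homomorphism with zero differential vanishes on it. In (a) we therefore have $\psi=\psi'\pi_p$ with $\psi'\ne0$, and $\|\psi\|^2=p\|\psi'\|^2\ge p$.

In (b), the endomorphism $\pi_p-1$ kills the \'etale group $A_p[m]$, and so it is divisible by $m$. We have $\alpha\notin\Z$ because $p$ is not a square. The other assertions follow from $d\pi_p=0$ and $\|\pi_p\|=\sqrt p$.
\end{proof}

\section{Key proposition}\label{keysection}

By Lemma~\ref{frob}(b), a large value of $d_p$ gives $A_p$ a small endomorphism whose differential is known. The next result shows that this cannot happen often. It is unconditional, and in this section we assume only that $\End(A_{\overline\Q})=\Z$.

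\begin{prop}\label{key}
For $N\ge2$, let $\cP(N)$ be the set of primes $p$ for which there is a $\theta\in\End(A_p)\setminus\Z$ with $\|\theta\|^2\le N$. Let $\cP_{\rm sc}(N)$ be the set of those for which $\theta$ can be chosen with $d\theta$ scalar. For $m\ge1$, let $\cP_m(N)$ be the set of those for which it can be chosen with $m\,d\theta=-1$. Then
\begin{align}
\sum_{p\in\cP_m(N)}\log p&\ll N\log(mN),\label{keya}\\
\sum_{p\in\cP_{\rm sc}(N)}\log p&\ll N^{3/2}\log N,\label{keyb}\\
\sum_{p\in\cP(N)}\log p&\ll N^{\kappa},\qquad \kappa=g^3+g^2+2g+3.\label{keyc}
\end{align}
The implied constants depend only on $A$.
\end{prop}

Theorem~\ref{main} is deduced from \eqref{keyb} and \eqref{keyc} in Section~\ref{mainsection}, and Theorem~\ref{elliptic} from \eqref{keya} and \eqref{keyb} in Section~\ref{ellsection}.

The proof uses a matrix of derivatives along an analytic subgroup of $A\times A$. Its rank is maximal in characteristic zero, but drops by half at the primes we are counting. The comparison of such a subgroup with its reductions goes back to the work of D.~V. and G.~V.~Chudnovsky \cite{CC} and Bost \cite{Bost} on the isogeny theorem. We use interpolation determinants as in Laurent \cite{Lau}, and extract prime powers from them as in Heath-Brown \cite{HB}. For $g=1$, a bound like \eqref{keyb} can also be obtained from the size of singular moduli, as in the arguments of Schoof \cite{Scho} and Elkies \cite{Elk}.

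We first set up coordinates. Let $L$ be a line bundle on $A$ inducing four times the principal polarization. Then $h^0(L^N)=4^gN^g$, and $L$ is very ample and normally generated \cite[Theorem 7.3.1]{BL}. Choose a basis $Z_0,\dots,Z_\nu$ of $H^0(A,L)$ in which the origin is $(1:0:\dots:0)$. Put $z_j=Z_j/Z_0$ and $\mathbf z=(z_1,\dots,z_\nu)$. The $z_j$ generate the coordinate ring of the affine set $Z_0\ne0$. After scaling, we can therefore choose a basis $\partial_1,\dots,\partial_g$ of the invariant vector fields on $A$ such that
\[
\partial_iz_j=Q_{ij}(\mathbf z)
\]
for some polynomials $Q_{ij}$ with integer coefficients. Fix $p_0$ so large that for $p>p_0$ the embedding, the bundle $L$, the basis $\partial_i$ and these formulas all have good reduction. For such $p$ we identify $d\theta$ with its matrix in the basis $\partial_i$.

Let $C=(C_{ki})$ be a $g\times g$ matrix of indeterminates, and let $X$ and $Y$ be $\nu$-tuples of indeterminates. Define derivations of $\Z[C][X,Y]$ by
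\[
D_i=\sum_jQ_{ij}(X)\frac{\partial}{\partial X_j}+\sum_{k,j}C_{ki}Q_{kj}(Y)\frac{\partial}{\partial Y_j},
\]
and put $D^\tau=D_1^{\tau_1}\cdots D_g^{\tau_g}$. When $C=d\theta$, the chain rule gives
\begin{equation}\label{chain}
(D^\tau h)(\mathbf z,\mathbf z\circ\theta)=\partial^\tau\big(h(\mathbf z,\mathbf z\circ\theta)\big)
\end{equation}
for every polynomial $h(X,Y)$ over $\F_p$. In the same way, when $C$ is a complex matrix, the numbers $(D^\tau h)(0,0)$ are the derivatives of $h$ at the origin along the subspace
\[
W_C=\{(w,Cw)\}\subset\Lie(A_\C\times A_\C).
\]

Let $N\ge2$ be an integer, and put $\rho=16^gN^g$. By normal generation there are monomials $h_1,\dots,h_\rho$, of degree at most $N$ in $X$ and at most $1$ in $Y$, whose homogenizations to bidegree $(N,1)$ form a basis of $H^0(A\times A,L^N\boxtimes L)$. Let $c_1$ be a large integer depending only on $A$, to be fixed in Lemma~\ref{rankzero}. We consider the matrix
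\[
J(C)=\big((D^\tau h_j)(0,0)\big)_{|\tau|\le 2gc_1N,\ 1\le j\le\rho},
\]
which has entries in $\Z[C]$. Let $\cF_N$ be the set of its $\rho\times\rho$ minors. The \emph{length} of a polynomial is the sum of the absolute values of its coefficients.

\begin{lemma}\label{size}
Every $F\in\cF_N$ has degree $O(\rho N)$ and length $\exp(O(\rho N\log N))$. Also, $\log\#\cF_N\ll\rho\log N$.
\end{lemma}

\begin{proof}
An application of $D_i$ raises the degree in $C$ by at most $1$ and the degree in $(X,Y)$ by $O(1)$. It multiplies the length by at most a constant times the degree in $(X,Y)$. So the entries of $J(C)$ have degree $O(N)$ and length $\exp(O(N\log N))$. Expanding the determinants gives the first claim, as $\log\rho\ll\log N$. The second holds because $J(C)$ has $O(N^g)$ rows.
\end{proof}

\begin{lemma}\label{rankp}
Let $p>p_0$, and let $\theta\in\End(A_p)$ satisfy $\|\theta\|^2\le N$. Let $\m$ be the kernel of the map $\Z[C]\to\F_p$ that sends $C$ to $d\theta$. Then $\cF_N\subset\m^{\rho/2}$.
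\end{lemma}

\begin{proof}
Restricting the homogenized monomials $h_j$ to the graph of $\theta$ defines a linear map
\[
\F_p^{\,\rho}\longrightarrow H^0(A_p,L^N\otimes\theta^*L).
\]
By \eqref{chain}, its kernel is contained in that of $J(d\theta)$. The bundle $L^N\otimes\theta^*L$ is ample, and its polarization is that of $L$ composed with $N+\theta^\dagger\theta$. By Riemann--Roch, the target has dimension
\[
4^g\deg(N+\theta^\dagger\theta)^{1/2}\le4^g(2N)^g\le\rho/2 .
\]
Hence the kernel of $J(d\theta)$ has dimension at least $\rho/2$. Since $\mathrm{SL}_\rho(\Z)$ surjects onto $\mathrm{SL}_\rho(\F_p)$, there is a $U\in\mathrm{SL}_\rho(\Z)$ whose first $\rho/2$ columns reduce into this kernel. The first $\rho/2$ columns of $J(C)U$ then have entries in $\m$, and $J(C)U$ has the same $\rho\times\rho$ minors as $J(C)$.
\end{proof}

To find the rank in characteristic zero we need Philippon's zero estimate \cite[Th\'eor\`eme 2.1]{Phi}, in the special case of the group $A\times A$ and a single point.

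\begin{lemma}\label{philippon}
There is a constant $c_2$, depending only on the embedded variety $A$, with the following property. Let $W$ be a subspace of $\Lie(A_\C\times A_\C)$, and let $N,T\ge1$ be integers. Suppose that a form of bidegree $(N,1)$ is not identically zero on $A_\C\times A_\C$, but vanishes at the origin to order at least $2gT+1$ along $W$. Then there is an abelian subvariety $B\subsetneq A_\C\times A_\C$ such that
\begin{equation}\label{obstruction}
\binom{T+s}{s}\deg_{L^N\boxtimes L}B\le c_2N^g,\qquad s=\dim W-\dim(W\cap\Lie B).
\end{equation}
\end{lemma}

\begin{lemma}\label{rankzero}
There are positive integers $c_1$ and $b$, depending only on $A$, such that every common complex zero of $\cF_N$ is a scalar matrix $cI$ with $c$ in the set
\[
\cE_N=\{c\in\Q: bc\in\Z,\ |c|\le b\sqrt N\}.
\]
\end{lemma}

\begin{proof}
Take $c_1>g!\,c_2$. If $C$ is a common zero of $\cF_N$, then $J(C)$ has a nonzero kernel vector. This vector gives a form to which Lemma~\ref{philippon} applies, with $W=W_C$ and $T=c_1N$. Because $\End(A_\C)=\Z$, the resulting subvariety $B$ is either zero or the image of an embedding $P\mapsto(vP,uP)$, where $u$ and $v\ge0$ are coprime integers.

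If $B=0$ or $v=0$, then $s=g$, and \eqref{obstruction} gives $(c_1N)^g/g!\le c_2N^g$. This is false. So $v\ge1$, and \eqref{obstruction} gives
\[
\binom{c_1N+s}{s}(Nv^2+u^2)^g\le c_2N^g .
\]
This forces $s=0$, $v\ll1$ and $u\ll\sqrt N$. Finally, $s=0$ means that $W_C=\Lie B$, that is, $C=(u/v)I$.
\end{proof}

The exceptional scalars are not the differentials of any new small endomorphisms once $p$ is large.

\begin{lemma}\label{smallp}
Suppose that $\theta\in\End(A_p)\setminus\Z$ satisfies $\|\theta\|^2\le N$, and that $b\,d\theta$ is multiplication by the integer $bc$ for some $c\in\cE_N$. Then $p\ll N$.
\end{lemma}

\begin{proof}
The endomorphism $b\theta-bc$ is nonzero, since $\Q\cap\End(A_p)=\Z$. It has zero differential and norm at most $(b+b^2)\sqrt N$. Now apply Lemma~\ref{frob}(a).
\end{proof}

For \eqref{keyc} we also need the arithmetic Nullstellensatz of Krick, Pardo and Sombra \cite[Theorem 1]{KPS}.

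\begin{lemma}\label{nullstellensatz}
Let $F_1,\dots,F_s$ be polynomials over $\Z$ in $n$ variables with no common zero in $\C^n$. Suppose that they have degree at most $d$ and coefficients of absolute value at most $e^h$. Then the ideal that they generate over $\Z$ contains a nonzero integer $a$ with
\[
\log|a|\le4n(n+1)d^n\big(h+\log s+(n+7)d\log(n+1)\big).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{key}]
We may assume that $N$ is an integer. For any fixed $c_3$, the primes $p\le c_3N$ contribute $O(N)$ to each of the three sums. We take $c_3$ large in terms of $A$ and consider only $p>c_3N$. In particular $p>p_0$, and $p$ exceeds the bound of Lemma~\ref{smallp} with $4N$ in place of $N$.

\emph{Proof of \eqref{keya}.} If $p\in\cP_m(N)$, then Lemma~\ref{frob}(a), applied to $1+m\theta$, gives $p\le4m^2N$. So we may assume that $m>b$. By Lemma~\ref{rankzero}, some $F\in\cF_N$ does not vanish at $-I/m$. Then
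\[
a=m^{\deg F}F(-I/m)
\]
is a nonzero integer, and $\log|a|\ll\rho N\log(mN)$ by Lemma~\ref{size}. If $p\in\cP_m(N)$, then $p\nmid m$ and $-I/m$ reduces to $d\theta$. Lemma~\ref{rankp} shows that $p^{\rho/2}\mid a$, and \eqref{keya} follows.

\emph{Proof of \eqref{keyb}.} Here we work with $4N$ in place of $N$, so that $\rho=16^g(4N)^g$. Put $r=\rho/2$ and $K=\lfloor\sqrt N\rfloor+1$. Consider the polynomials $F(tI)\in\Z[t]$ with $F\in\cF_{4N}$. Their degrees are at most some integer $\Delta\ll\rho N$, and their common zeros lie in $\cE_{4N}$.

Choose one of them, $G_0$, that is nonzero. Divide it as often as possible by the polynomials $vt-u$, where $u/v$ runs over the elements of $\cE_{4N}$ written in lowest terms. By Gauss's lemma the quotient $G$ lies in $\Z[t]$. Its Mahler measure is at most that of $G_0$, so its length is at most $2^\Delta$ times the length of $G_0$.

For each root $\xi$ of $G$, choose a polynomial $H_\xi$ in our family with $H_\xi(\xi)\ne0$. The product of $\sum_\xi k_\xi H_\xi(\xi')$ over the roots $\xi'$ of $G$ is a nonzero polynomial in the $k_\xi$ of degree at most $\Delta$. It is therefore nonzero for some integers $0\le k_\xi\le\Delta$. With these integers put
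\[
H=t^{Kr}\sum_\xi k_\xi H_\xi .
\]
(If $G$ is constant, put $H=t^{Kr}G_0$.) As $G(0)\ne0$, the polynomials $G$ and $H$ have no common root. Both have degree $O(\rho N)$ and length $\exp(O(\rho N\log N))$. Their resultant is thus a nonzero integer with
\begin{equation}\label{resultant}
\log|\Res(G,H)|\ll\rho^2N^2\log N .
\end{equation}

Now let $p\in\cP_{\rm sc}(N)$, and let $c$ be an integer such that $d\theta$ is multiplication by $c$. For $0\le k<K$ we have $\|\theta+k\|^2\le4N$. Since $p>K$, the maximal ideals $\m_k=(p,\,t-c-k)$ of $\Z[t]$ are distinct. By Lemma~\ref{rankp}, both $G_0$ and $H$ lie in $\m_k^r$. By Lemma~\ref{smallp}, the factors that we removed from $G_0$ are not in $\m_k$. They are therefore units modulo $\m_k^r$, and $G\in\m_k^r$ as well. Hence $G$ and $H$ lie in the ideal $\mathfrak a=\prod_k\m_k^r$, which has index $p^{Kr(r+1)/2}$ in $\Z[t]$.

Let $\Lambda$ be the group of integer polynomials of degree less than $\deg G+\deg H$. The ideal $\mathfrak a$ contains a monic polynomial of degree $Kr\le\deg H$, so $\Lambda$ surjects onto $\Z[t]/\mathfrak a$. The rows of the Sylvester matrix of $G$ and $H$ span a subgroup of $\Lambda\cap\mathfrak a$ whose index in $\Lambda$ is $|\Res(G,H)|$. Therefore
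\[
p^{Kr(r+1)/2}\mid\Res(G,H).
\]
As $Kr(r+1)\gg\rho^2\sqrt N$, comparison with \eqref{resultant} gives \eqref{keyb}.

\emph{Proof of \eqref{keyc}.} Let $Q$ run over the $O(1)$ polynomials
\[
C_{ij}\ \ (i\ne j),\qquad C_{ii}-C_{11}\ \ (i>1),\qquad\prod_{c\in\cE_N}(bC_{11}-bc).
\]
Let $V$ be a new variable. By Lemma~\ref{rankzero}, the set $\cF_N\cup\{1-VQ\}$ has no common zero in $\C^{g^2+1}$. By Lemmas~\ref{size} and~\ref{nullstellensatz}, the ideal that it generates contains a nonzero integer $a_Q$ with
\[
\log|a_Q|\ll N^{(g+1)(g^2+2)}\log N\ll N^\kappa .
\]
Let $p\in\cP(N)$. Every element of $\cF_N$ vanishes at $d\theta$ by Lemma~\ref{rankp}, whereas some $Q$ does not, by Lemma~\ref{smallp}. Substituting $C=d\theta$ and $V=Q(d\theta)^{-1}$ shows that $p\mid a_Q$. This proves \eqref{keyc}.
\end{proof}

For the invariant factors, the proposition has the following consequence.

\begin{corollary}\label{large}
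For all $x\ge2$, all integers $m\ge1$ and all real $M\ge1$,
\[
S(x;m)\ll\frac x{m^2}\qquad\text{and}\qquad\sum_{p\le x,\ d_p>M}d_p\ll\frac{x^{3/2}}{M^2}.
\]
\end{corollary}

\begin{proof}
Let $t\ge2$, and consider primes with $t/2<p\le t$, so that $\log p\gg\log t$. If $m\mid d_p$, then Lemma~\ref{frob}(b) gives $m\le2\sqrt t$ and $p\in\cP_m(8t/m^2)$. By \eqref{keya} there are $O(t/m^2)$ such primes. Similarly, if $d_p>M$, then $M\le2\sqrt t$ and $p\in\cP_{\rm sc}(8t/M^2)$. By \eqref{keyb} there are $O(t^{3/2}/M^3)$ such primes. Summing over $t=x,x/2,x/4,\dots$ gives the first bound, and also
\begin{equation}\label{count}
\#\{p\le x:d_p>M\}\ll x^{3/2}/M^3 .
\end{equation}
The second bound follows by applying \eqref{count} to $M,2M,4M,\dots$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{mainsection}

Let $A$ be generic of dimension $g\ge2$. The estimate \eqref{cheb} handles the divisors of $d_p$ a little below $x^{1/4}$, and Corollary~\ref{large} handles the values of $d_p$ a little above $x^{1/4}$. To cross the gap, we show that a value near $x^{1/4}$ imposes further structure on $A_p$.

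For a simple abelian surface over $\F_q$ with Weil polynomial $T^4+a_1T^3+a_2T^2+a_1qT+q^2$, David, Garton, Scherr, Shankar, Smith and Thompson \cite[Section 3]{DGSSST} derived a congruence for $a_1$ modulo the square of the first invariant factor. They combined it with the Weil bound to force $a_1^2-4a_2+8q=0$ when that factor is very large. The next lemma is a version of their argument for endomorphisms, valid in any dimension.

\begin{lemma}\label{dichotomy}
If $d_p\ge y>0$, then either $\pi_p+\pi_p^\dagger\in\Z$, or there is a $\gamma\in\End(A_p)\setminus\Z$ with $\|\gamma\|\le1+2\sqrt p/y^2$.
\end{lemma}

\begin{proof}
Let $m=d_p$, and let $\alpha$ be as in Lemma~\ref{frob}(b). Then
\[
\alpha^\dagger\alpha=\frac{p+1}{m^2}-\frac{\pi_p+\pi_p^\dagger}{m^2}
\]
belongs to $\End(A_p)$. Put $\gamma=\alpha^\dagger\alpha-\lfloor(p+1)/m^2\rfloor$. The bound for $\|\gamma\|$ follows from $\|\pi_p+\pi_p^\dagger\|\le2\sqrt p$. If $\gamma\in\Z$, then $\pi_p+\pi_p^\dagger\in\Z$.
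\end{proof}

The second alternative is controlled by \eqref{keyc}. For the first, let
\[
R(x)=\#\{p\le x:\pi_p+\pi_p^\dagger\in\Z\}.
\]
These primes are among those at which $A_p$ fails to be simple, which were counted for surfaces by Wang \cite{Wang}. We need a bound for $R(x)$ with an exponent strictly below $3/4$. We will majorize the indicator function of the relevant Frobenius classes by a combination of characters, a device studied systematically by Bella\"iche \cite{Bel}. The following count of orbits comes from the classical normal form for pairs of alternating forms \cite{Scha}; we include its short proof.

\begin{lemma}\label{orbits}
Let $\ell$ be an odd prime, and let $\Omega$ be the space of self-adjoint endomorphisms of a symplectic space $V$ of dimension $2g$ over $\F_\ell$. Then $\#\Omega=\ell^{2g^2-g}$, and $\Sp(V)$ has at most $\ell^g+O(\ell^{g-1})$ orbits on $\Omega$ under conjugation.
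\end{lemma}

\begin{proof}
The map $T\mapsto\langle T\cdot,\cdot\rangle$ identifies $\Omega$ with the space of alternating forms on $V$, which gives its size. Let $T\in\Omega$. Every polynomial in $T$ is self-adjoint, so every cyclic subspace $\F_\ell[T]v$ is isotropic. Choose $v$ whose annihilator is generated by the minimal polynomial of $T$, and put $V_1=\F_\ell[T]v$. The dual of $V_1$ is a cyclic $\F_\ell[T]$-module, and the pairing exhibits it as a quotient of $V$. Lift a generator to $v'\in V$. Then $V_2=\F_\ell[T]v'$ surjects onto the dual of $V_1$ and has dimension at most $\dim V_1$. So $V_1$ and $V_2$ are isotropic and in perfect duality. The orthogonal complement of $V_1\oplus V_2$ is symplectic and stable under $T$. By induction, $T$ has the form $\diag(Y,Y^{\mathsf t})$ in some symplectic basis.

Similar $g\times g$ matrices $Y$ give conjugate elements of $\Omega$. There is one similarity class for each squarefree characteristic polynomial, and there are $O(1)$ classes for each of the $O(\ell^{g-1})$ other monic polynomials of degree $g$.
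\end{proof}

\begin{lemma}\label{powers}
Under GRH, $R(x)\ll x^{3/4-\eta}\log x$, where $\eta=1/(8g^2-8g+4)$.
\end{lemma}

\begin{proof}
Put $e=g^2-g$. We may assume that $x$ is large. Choose a prime $\ell$ between $x^{1/(4e+2)}$ and $2x^{1/(4e+2)}$, and take $V=A[\ell]$ in Lemma~\ref{orbits}. The group $\Gal(K_\ell/\Q)=\GSp(V)$ acts on $\Omega$ by conjugation, with $\omega\le\ell^g+O(\ell^{g-1})$ orbits. For $p\ne\ell$, let $\Fix(p)$ be the number of points of $\Omega$ fixed by a Frobenius element at $p$. Each orbit corresponds to a subfield $F\subseteq K_\ell$ whose degree is the size of the orbit, and contains $a_F(p)$ of the fixed points. By \eqref{subfield},
\begin{equation}\label{fixsum}
\sum_{p\le x,\ p\ne\ell}\Fix(p)=\omega\li(x)+O\big(\ell^{2g^2-g}\sqrt x\log x\big).
\end{equation}

We claim that $\Fix(p)\ge\ell^g$ for every $p\ne\ell$, and that $\Fix(p)\ge\ell^{g^2}$ if $\pi_p+\pi_p^\dagger\in\Z$. On the $\ell$-adic Tate module, $\pi_p$ is a semisimple symplectic similitude of multiplier $p$. Over $\overline\Q_\ell$ it is therefore diagonal in some symplectic basis, and it commutes with the self-adjoint operators $\diag(Y,Y^{\mathsf t})$ with $Y$ diagonal. If $\pi_p+\pi_p^\dagger=a\in\Z$, then its eigenvalues are the two roots $\lambda$ and $p/\lambda$ of $T^2-aT+p$. We can then choose the symplectic basis so that $\pi_p=\diag(\lambda I,(p/\lambda)I)$, and every $Y$ is allowed. Thus the self-adjoint endomorphisms of the Tate module that commute with $\pi_p$ form a saturated $\Z_\ell$-submodule of rank at least $g$, or at least $g^2$, respectively. Reduction modulo $\ell$ proves the claim.

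Subtracting $\ell^g$ from each term of \eqref{fixsum}, and using \eqref{subfield} with $F=\Q$, we obtain
\[
(\ell^{g^2}-\ell^g)(R(x)-1)\le\sum_{p\le x,\ p\ne\ell}\big(\Fix(p)-\ell^g\big)\ll\ell^{g-1}x+\ell^{2g^2-g}\sqrt x\log x .
\]
Since $g\ge2$, this gives $R(x)\ll x/\ell^{e+1}+\ell^e\sqrt x\log x$. With our choice of $\ell$, both terms are $O(x^{3/4-\eta}\log x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Note that $\delta=1/(4\kappa+2)$, and put $y=x^{1/4-\delta/2}$. From $n=\sum_{m\mid n}\varphi(m)$ we get
\begin{equation}\label{split}
0\le\sum_{p\le x}d_p-\sum_{m\le y}\varphi(m)S(x;m)\le\sum_{p\le x,\ d_p>y}d_p .
\end{equation}
By \eqref{degree} and \eqref{cheb},
\[
\sum_{m\le y}\varphi(m)S(x;m)=c_A\li(x)+O\big(xy^{-2}+y^2\sqrt x\log x\big)=c_A\li(x)+O\big(x^{1-\delta}\log x\big).
\]
It remains to bound the right side of \eqref{split}.

Suppose first that $p\le x$, that $d_p>y$, and that $\pi_p+\pi_p^\dagger\notin\Z$. By Lemma~\ref{dichotomy} we have $p\in\cP(9x^{2\delta})$. There are $O(x^{2\delta\kappa})$ such primes by \eqref{keyc}, and each has $d_p\le2\sqrt x$. They contribute
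\[
O\big(x^{1/2+2\delta\kappa}\big)=O\big(x^{1-\delta}\big).
\]

For the primes with $\pi_p+\pi_p^\dagger\in\Z$, put $z=x^{1/4+\eta/3}$. We use Lemma~\ref{powers} when $d_p\le z$ and Corollary~\ref{large} when $d_p>z$. These primes contribute
\[
O\big(zR(x)+x^{3/2}/z^2\big)=O\big(x^{1-2\eta/3}\log x\big).
\]
Since $2\eta/3=1/(12g^2-12g+6)>\delta$, the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{elliptic}}\label{ellsection}

Now let $A=E$ be an elliptic curve without CM. It is generic by Theorem~\ref{serre}. Here $\pi_p+\pi_p^\dagger$ is always an integer, so Lemma~\ref{dichotomy} gives no information. Instead we show that the troublesome values of $d_p$ are nearly prime, and then apply the first bound of Corollary~\ref{large}. Let $x$ be large, and put
\[
\cL=\log x,\qquad w=x^{1/4}\cL^{-6},\qquad y=x^{1/4}\cL^{-2},\qquad z=x^{1/4}\cL^{2}.
\]

\begin{lemma}\label{tail}
Under GRH,
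\[
\sum_{p\le x,\ d_p>y}d_p\ll\frac{x(\log\cL)^2}{\cL}.
\]
\end{lemma}

\begin{proof}
By Corollary~\ref{large}, the primes with $d_p>z$ contribute $O(x\cL^{-4})$. Assume from now on that $y<d_p\le z$. By \eqref{degree} and \eqref{cheb}, the primes for which $d_p$ has a divisor in $[x^{1/10},w]$ contribute at most
\[
z\sum_{x^{1/10}\le m\le w}S(x;m)\ll z\big(x^{7/10}+w\sqrt x\,\cL\big)\ll x\cL^{-3}.
\]

Suppose that $d_p$ has no divisor in this interval. If all of its prime factors were less than $x^{1/10}$, then multiplying them together one at a time would produce a divisor in $[x^{1/10},x^{1/5}]$. So $d_p$ has a prime factor $\ell\ge x^{1/10}$, and necessarily $\ell>w$. Thus $d_p=k\ell$ with $w<\ell\le z$ and $k\le\cL^8$. By Corollary~\ref{large} and Mertens' theorem, these primes contribute at most
\[
\sum_{k\le\cL^8}\ \sum_{w<\ell\le z}k\ell\,S(x;k\ell)\ll x\sum_{k\le\cL^8}\frac1k\sum_{w<\ell\le z}\frac1\ell\ll x\log\cL\cdot\frac{\log\cL}{\cL},
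\]
where $\ell$ runs over primes.
\end{proof}

\begin{lemma}\label{mainterm}
Assume GRH. Let $f$ be an arithmetic function with $f(n)\ll n$, and put $f_0=f*\mu$. Then
\[
\sum_{p\le x}f(d_p)=\li(x)\sum_{m\ge1}\frac{f_0(m)}{n_m}+\sum_{p\le x,\ d_p>y}f(d_p)+O\big(x\cL^{-3}\big).
\]
\end{lemma}

\begin{proof}
We have $f_0(m)\ll\sum_{k\mid m}k$. Together with \eqref{degree}, this gives the crude bounds
\[
\sum_{m\le t}|f_0(m)|\ll t^2,\qquad\sum_{m>t}\frac{|f_0(m)|}{n_m}\ll\frac1t\qquad(t\ge1).
\]
Since $f(n)=\sum_{m\mid n}f_0(m)$,
\begin{equation}\label{expand}
\sum_{p\le x,\ d_p\le y}f(d_p)=\sum_{m\le y}f_0(m)S(x;m)-\sum_{p\le x,\ d_p>y}\ \sum_{m\mid d_p,\ m\le y}f_0(m).
\end{equation}
By \eqref{cheb}, the first sum on the right equals the main term of the lemma, up to an error $O(x/y+y^2\sqrt x\,\cL)=O(x\cL^{-3})$.

In the double sum, the terms with $m\le x^{1/10}$ contribute $O(x^{1/5}\cdot x^{3/2}y^{-3})=O(x^{19/20}\cL^6)$ by \eqref{count}. By \eqref{cheb}, the other terms contribute at most
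\[
\sum_{x^{1/10}<m\le y}|f_0(m)|\,S(x;m)\ll x^{9/10}+y^2\sqrt x\,\cL\ll x\cL^{-3}.
\]
Inserting these estimates in \eqref{expand} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{elliptic}]
The first assertion follows from Lemma~\ref{tail} and Lemma~\ref{mainterm} with $f(n)=n$. Now suppose that $f(n)=o(n/(\log\log n)^2)$. For $d_p>y$ we have $\log\log d_p\gg\log\cL$, and hence $f(d_p)=o(d_p/(\log\cL)^2)$ uniformly as $x\to\infty$. By Lemma~\ref{tail}, the sum over $d_p>y$ in Lemma~\ref{mainterm} is $o(x/\cL)$. This proves the second assertion.
\end{proof}

\begin{rmk}
The proof isolates what is missing from \eqref{conj}. Under GRH, the conjecture holds if and only if the primes $p\le x$ for which $d_p$ has a prime factor in $(w,z]$ contribute $o(x/\log x)$ to $\sum d_p$. This would follow if the bound $S(x;m)\ll x/m^2$ could be improved by a factor $(\log\log x)^{2+\varepsilon}$ for $y<m\le z$.
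\end{rmk}

\end{document}
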